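\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kss}{\operatorname{Kss}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
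\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}

\title[General boundaries and a Bertini theorem]{On the K-semistable domain of general boundaries and a Bertini theorem for K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematics Subject Classification}: 14J45. \emph{Keywords}: K-stability, K-semistable domain, Bertini theorem, complete intersection.}

\begin{document}

\begin{abstract}
Let $X$ be a K-semistable Fano variety and $H$ a base point free Cartier divisor with $-K_X\sim_\bQ rH$. We determine the K-semistable domain of $(X,\sum_{j=1}^kD_j)$ for general $D_j\in|d_jH|$ with $d_j\geq 22$: it is the polytope cut out by the beta invariants of the $D_j$ themselves. We then prove that a general Fano complete intersection of such divisors is K-stable. The bound on the degrees is independent of the dimension, the index, the volume and the singularities of $X$.
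\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\bC$ unless another one is named.

Wall crossing for K-moduli is governed by the set of coefficients for which a pair is K-semistable. Zhou showed that this set is a polytope, but his proof does not identify it. Its facets come from divisors over the variety, and even for one boundary component, finding them is tied to the question of whether that component is K-semistable. In this article we settle both questions for general boundaries whose degrees exceed an absolute constant.

\begin{definition}
A \emph{polarized Fano variety of index $r$} is a Fano variety $X$ of dimension $n\geq2$ with a base point free Cartier divisor $H$ such that $-K_X\sim_\bQ rH$. Given $D_j\in|d_jH|$ and $\vec a=(a_1,\dots,a_k)$, put $r(\vec a):=r-\sum_ja_jd_j$. The \emph{K-semistable domain} $\Kss(X,\sum_jD_j)$ is the closure of
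$$\Big\{\vec a\in\bQ_{\geq0}^k\ \Big|\ r(\vec a)>0\text{ and }(X,\textstyle\sum_ja_jD_j)\text{ is K-semistable}\Big\}.$$
\end{definition}

Up to rescaling the coordinates, this is the domain studied in \cite{LZ23,Zho23}.

\begin{theorem}[{\cite[Theorem 1.4]{Zho23}}]\label{thm: zhou}
If $\Kss(X,\sum_jD_j)$ is not empty, then it is a rational polytope.
\end{theorem}

If the $D_j$ are distinct prime divisors, the beta invariant of $D_i$ with respect to $(X,\sum_ja_jD_j)$ is
\begin{equation}\label{eq: beta D}
\beta_{\vec a}(D_i)=1-a_i-\frac{r(\vec a)}{(n+1)d_i}.
\end{equation}
So the K-semistable domain is contained in the polytope
$$P:=\big\{\vec a\in\bR^k_{\geq0}\ \big|\ 0\leq r(\vec a)\leq(n+1)d_i(1-a_i)\text{ for every }i\big\}.$$
Let $P^-\subset P$ be the subset where $0<r(\vec a)<(n+1)d_i(1-a_i)$ for every $i$. Our first result says that no other divisor imposes a condition.

\begin{theorem}\label{thm: main1}
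Let $(X,H)$ be a polarized Fano variety with $X$ K-semistable. Let $d_1,\dots,d_k\geq22$, and let $D_j\in|d_jH|$ be general. Then
\begin{enumerate}
\item $\Kss(X,\sum_jD_j)=P$;
\item $(X,\sum_ja_jD_j)$ is K-stable for every nonzero rational $\vec a\in P^-$.
\end{enumerate}
\end{theorem}

In particular the domain depends only on $n$, $r$ and the degrees. A closer study of the endpoint of the domain for $k=1$ gives a Bertini theorem for K-stability.

\begin{theorem}\label{thm: main2}
Let $(X,H)$ be a polarized Fano variety of index $r$ with $X$ K-semistable. Let $d_1,\dots,d_k\geq22$, where $k\geq1$ and $\sum_jd_j<r$. For general $D_j\in|d_jH|$, the intersection $D_1\cap\dots\cap D_k$ is a K-stable Fano variety.
\end{theorem}

The inequality $\sum_jd_j<r$ is just the Fano condition. When $X$ is smooth, the Yau--Tian--Donaldson theorem shows that these complete intersections admit K\"ahler--Einstein metrics. For example, one may take for $X$ any rational homogeneous space of Picard number one. There is a similar statement for covers.

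\begin{corollary}\label{cor: cover}
Let $(X,H)$ be as in Theorem \ref{thm: main2}. Let $d\geq22$, and let $b\geq2$ be a divisor of $d$ with $(1-\frac1b)d<r$. The $b$-fold cyclic cover of $X$ branched along a general member of $|dH|$ is K-polystable.
\end{corollary}

Let us compare with earlier work. For one smooth divisor $D$ on a Fano manifold $X$, the domain is computed in \cite{ZZ22} under the assumption that both $X$ and $D$ are K-semistable. On $\bP^n$, the equality $\Kss=P$ is proved in \cite{LZ23} for two quadrics and for a quadric and a hyperplane, and the link with complete intersections is studied in \cite{SZZ23}. Xu and Zhuang \cite{XZ26a} asked whether general Fano complete intersections in $\bP^n$ are K-stable. Campo, DeVleming and Duarte Guerreiro \cite{CDG26} proved that they are, apart from linear spaces and quadrics, and also treated certain weighted complete intersections. Theorem \ref{thm: main2} replaces $\bP^n$ by an arbitrary K-semistable Fano variety. It does not recover the degrees below $22$ in \cite{CDG26}. Some bound is needed, since a smooth hyperplane section of $\mathrm{Gr}(2,5)$ is K-unstable \cite{Fuj17}.

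Here is the idea of the proof, for one boundary $D=\{f=0\}$. Suppose there is a wall before the expected endpoint. It gives a valuation $w$ and a K-semistable degeneration $(Y,aB)$ of $(X,aD)$. We take the coefficients of $f$ to be independent variables. Since $w(f)$ is large, differentiating with respect to these variables lowers $w$, and the leading terms of the derivatives form a large space of locally nilpotent vector fields on $Y$. A Wronskian argument finds commuting fields among them which generate a sheaf of large slope (Lemma \ref{lem: steep}). The equation of $B$ is linear along their orbits, and K-semistability then forces the orbits to be curves (Lemma \ref{lem: rank one}). One more use of K-semistability shows that $Y$ is a cone with $B$ as its section at infinity (Proposition \ref{prop: split}). This can only happen at the expected endpoint.

Obtaining vector fields by varying the equation goes back to Clemens, Ein and Voisin (see \cite{Ein88,Voi96}), and our count is in the spirit of the criterion of \cite{AVE67} for generic orbits of representations. Slopes of the tangent sheaf of a degeneration have been applied to the K-stability of hypersurfaces in \cite{LX26}. An essential input, used twice, is a theorem from the recent preprint \cite{XZ26b} of Xu and Zhuang, stated as Theorem \ref{thm: XZ}.

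Section \ref{sec: pre} collects the results that we quote. Section \ref{sec: fields} studies commuting vector fields on a K-semistable pair, and Section \ref{sec: generic} constructs such fields on the degenerations of a generic pair. Theorem \ref{thm: main1} and Corollary \ref{cor: cover} are proved in Section \ref{sec: domain}, and Theorem \ref{thm: main2} in Section \ref{sec: bertini}.

\section{Preliminaries}\label{sec: pre}

In Sections \ref{sec: pre} and \ref{sec: fields} the ground field $\bK$ is the algebraic closure of a finitely generated extension of $\bC$. It is abstractly isomorphic to $\bC$, so results over $\bC$ apply. Fano varieties and log Fano pairs are klt; see \cite{KM98} for the terminology. A \emph{divisorial valuation} is $b\cdot\ord_E$, where $E$ is a prime divisor over the variety and $b\in\bQ_{\geq0}$.

\subsection{K-stability}

Let $L$ be an ample $\bQ$-divisor on an $n$-dimensional variety $X$, and let $v$ be divisorial. Let $S_m(v)$ be the maximum, over all bases of $H^0(X,mL)$, of the average of $v/m$. It is attained on any basis adapted to the filtration given by $v$. Any two filtrations have a common adapted basis. The limit $S_L(v)=\lim_mS_m(v)$ exists, and $v(G)\leq(n+1)S_L(v)$ for every effective $G\sim_\bQ L$ \cite{BJ20}.

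For a log Fano pair with $-K_X-\Delta\sim_\bQ r'L$, put
$$\beta(v):=A_{X,\Delta}(v)-r'S_L(v),\qquad\delta(X,\Delta):=\inf_E\frac{A_{X,\Delta}(E)}{r'S_L(E)}.$$

\begin{theorem}\label{thm: facts}
Let $(X,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item {\rm(\cite{Fuj19,Li17,LXZ22})} It is K-semistable if and only if $\beta(E)\geq0$ for all $E$. It is K-stable if and only if $\beta(E)>0$ for all $E$, if and only if $\delta>1$. If $\delta\leq1$, then some $E$ computes $\delta$.
\item {\rm(\cite{BLZ22})} A divisor computing $\delta\leq1$ induces a special test configuration. If $\delta=1$, its central fiber is K-semistable.
\item {\rm(e.g. \cite[Lemma 2.9]{Zho23})} If $(X,\Delta)$ is K-semistable and $E$ induces a special test configuration with K-semistable central fiber, then $\beta(E)=0$.
\item {\rm(\cite{BL22,BLX22,Xu20})} K-semistability and K-stability are Zariski open in $\bQ$-Gorenstein families of log Fano pairs.
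\end{enumerate}
\end{theorem}

\subsection{Special degenerations}

Let $(X,H)$ be a polarized Fano variety of index $r$, and put $R=\bigoplus_mR_m$ with $R_m=H^0(X,mH)$. For a valuation $w$ and a section $g$, we write $w(g)$ for $w(\Div g)$ and $\ini(g)\in\gr_wR$ for the initial form.

\begin{lemma}\label{lem: degeneration}
Suppose $w=\ord_E$ induces a special test configuration of $(X,\Delta)$, where $\Delta$ is $\bQ$-linearly equivalent to a multiple of $H$. Let $Y$ be the central fiber, and let $x_0\in R_1$ satisfy $w(x_0)=0$. Then $L:=\Div(\ini(x_0))$ is an ample $\bQ$-Cartier Weil divisor, $Y$ is Fano with $-K_Y\sim_\bQ rL$, and $\gr_wR_m=H^0(Y,mL)$ for every $m$.
\end{lemma}

\begin{proof}
The total space $\mX$ is the Proj of a Veronese subring of the Rees algebra of $w$. The closure in $\mX$ of $\Div(g)\times\mathbb G_m$ is defined by the element $t^{-w(g)}g$ of the Rees algebra. So it is $\bQ$-Cartier and restricts to $\Div(\ini(g))$ on $Y$. Call it $\mL$ when $g=x_0$. As $\mX$ is regular at the codimension one points of $Y$, the divisor $L$ is integral. The boundary of the test configuration is $\bQ$-Cartier, so $\mX$ and $Y$ are klt, and $-K_\mX\sim_\bQ r\mL$.

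The degree $m$ part of the Rees algebra is $H^0(\mX,m\mL)$. The sheaf $\mO_\mX(m\mL)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so it restricts to $\mO_Y(mL)$. Finally $H^1(\mX,m\mL)=0$ for $m\geq0$ by Kawamata--Viehweg vanishing.
\end{proof}

\subsection{Slopes}\label{subsec: slopes}

Let $Y$ be a Fano variety of dimension $n$ with $-K_Y\sim_\bQ rL$, where $r>0$. Degrees on $Y$ are taken with respect to $L^{n-1}/(L^n)$. Let $\psi:Y\dashrightarrow Z$ be a dominant rational map with connected fibers to a smooth projective variety of dimension $q$, where $0<q<n$. Let $\mF\subset T_Y$ be the foliation it defines. Take a log resolution $\pi:Y'\to Y$ on which $\psi$ becomes a morphism $\psi'$. Degrees on $Z$ are taken with respect to the movable class $\psi'_*(\pi^*L)^{n-1}/(L^n)$. Both $\mu_{\min}$ and $\mu_{\max}$ are additive in tensor products modulo torsion \cite{GKP16}.

For sufficiently divisible $m$, put $\mE_m:=\psi'_*\pi^*\mO_Y(mL)$. Let $\mH^t\mE_m$ be its largest subsheaf with $\mu_{\min}\geq t$. Taking sections gives a multiplicative filtration $\mH$ of $\bigoplus_mH^0(Y,mL)$, in which every section has weight at least $0$. Let $S(\mH)$ be the limit of the average weights divided by $m$. Let $I^{(t)}_m$ be the base ideal of the sections of $mL$ of weight at least $mt$, and put
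$$\mu(\mH):=\sup\{t\ |\ \operatorname{lct}(Y;I^{(t)}_\bullet)\geq r\}.$$
The next theorem is stated in \cite{XZ26b} for the polarization $-K_Y$; we have rescaled it.

\begin{theorem}[{\cite[Theorem 1.3 (1), (2)]{XZ26b}}]\label{thm: XZ}
In the above setting,
\begin{enumerate}
\item $S(\mH)\geq q/n$;
\item if $\mu_{\min}(\mF)\geq0$, then $r\mu(\mH)\leq\deg(T_Y/\mF)$.
\end{enumerate}
\end{theorem}

The argument for the next lemma is the one given in \cite{XZ26b} for $r'=r$.

\begin{lemma}\label{lem: tangent}
Let $0<r'\leq r$, and suppose $A_Y(E)\geq r'S_L(E)$ for every $E$. Then $\mu_{\min}(T_Y)\geq r'/n$. Consequently $\mu_{\max}(\Omega_Z)\leq-r'/n$ for every $\psi$ as above.
\end{lemma}

\begin{proof}
Let $0\neq\mF\subsetneq T_Y$ be a step of the Harder--Narasimhan filtration with $\mu_{\min}(\mF)>0$. It is an algebraically integrable foliation \cite{BM16,KST07}; let $q$ be its corank. Fix a rational $0<c<r'$. For $m\gg0$, let $\Theta\sim_\bQ L$ be an $m$-basis type divisor adapted to $\mH$. By \cite{BJ20}, $(Y,c\Theta)$ is klt. It stays klt after adding a general effective divisor $\bQ$-linearly equivalent to $(r-c)L$. Hence $r\mu(\mH)\geq cS(\mH)$. Letting $c\to r'$, Theorem \ref{thm: XZ} gives
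$$\deg(T_Y/\mF)\geq r'q/n.$$
Applied to the part of $T_Y$ with positive slopes, this shows that all slopes are positive. Applied to the last proper step, it gives $\mu_{\min}(T_Y)\geq r'/n$. If there is no proper step, then $\mu_{\min}(T_Y)=r/n$.

Finally, the determinant of a rank $p$ subsheaf of $\Omega_Z$ pulls back to a rank one subsheaf of $\Omega_Y^{[p]}$ of the same degree. This degree is therefore at most $-pr'/n$.
\end{proof}

\subsection{Valuations and derivations}\label{subsec: forms}

Let $v=b\cdot\ord_E$ be a divisorial valuation on a function field of transcendence degree $n$ over $\bK$. For a rational $M$-canonical form $\Omega$, put
$$\langle v,\Omega\rangle:=b\Big(1+\frac1M\ord_E\Omega\Big).$$
We use the following standard facts (see \cite{BHJ17} for the first two).
\begin{itemize}
\item The restriction of $v$ to a subfield containing $\bK$ is divisorial.
\item A $\bQ$-valued valuation is divisorial if and only if there are $n$ functions whose initial forms are algebraically independent.
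\item We have $\langle v,d\log t_1\wedge\dots\wedge d\log t_n\rangle\geq0$, with equality if the initial forms of the $t_i$ are algebraically independent. One sees this by taking the residue along $E$.
\end{itemize}

For a derivation $\partial$ of the function field with $\partial\bK\subset\bK$, define its \emph{loss} by
$$\ell_v(\partial):=\sup_{\varphi\neq0}\big(v(\varphi)-v(\partial\varphi)\big).$$
We have $\ell_v(\partial)<\infty$, as one sees by applying $\partial$ to algebra generators of an affine model containing $E$. By the quotient rule, the supremum may be taken over any subring with the same fraction field.

\begin{lemma}\label{lem: form}
Let the function field be $F(y)$, with $y$ transcendental over $F$. Let $\Omega=h(\omega\wedge dy)^{\otimes M}$, where $h\in F^*$ and $\omega$ is a nonzero top form on $F$. For divisorial $v$, the number $\langle v,\Omega\rangle-\ell_v(\partial/\partial y)$ depends only on $v|_F$.
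\end{lemma}

\begin{proof}
Choose $t_1,\dots,t_{n-1}\in F$ with algebraically independent initial forms. Changing $h$, we may assume $\omega=\bigwedge_id\log t_i$. For every $\varphi\neq0$,
$$\omega\wedge d\log\varphi=\frac{\partial\varphi/\partial y}{\varphi}\,\omega\wedge dy.$$
The left side has nonnegative pairing with $v$, and zero pairing for suitable $\varphi$. So $\langle v,\omega\wedge dy\rangle=\ell_v(\partial/\partial y)$, and the number in question is $v(h)/M$.
\end{proof}

\section{Commuting vector fields on K-semistable pairs}\label{sec: fields}

Throughout this section we fix the following data.
\begin{itemize}
\item $Y$ is a Fano variety of dimension $n$, and $L$ is an effective ample $\bQ$-Cartier Weil divisor with $-K_Y\sim_\bQ rL$. We view $Q_m:=H^0(Y,mL)$ inside $\bK(Y)$. Thus $Q:=\bigcup_mQ_m$ is the coordinate ring of $Y\setminus L$.
\item $\Delta$ is an effective $\bQ$-divisor with $-K_Y-\Delta\sim_\bQ r_0L$.
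\item $B=\Div(y)+dL$ for some nonzero $y\in Q_d$.
\item $a\in[0,1)$ is rational, $r':=r_0-ad>0$, and $(Y,\Delta+aB)$ is K-semistable.
\end{itemize}
Put $\lambda:=r'/n$, and note that Lemma \ref{lem: tangent} applies. Choose an $M$-canonical form $\Omega$ with divisor $-M(\Delta+r_0L)$. For divisorial $v$, put $\widehat S(v):=S_L(v)-v(L)$. This is the limit of the average of $v/m$ over an adapted basis of $Q_m$, whose elements are now regarded as functions. Since
$$A_{Y,\Delta}(v)=\langle v,\Omega\rangle+r_0v(L),\qquad v(B)=v(y)+d\,v(L),$$
K-semistability says that
\begin{equation}\label{eq: kss}
\langle v,\Omega\rangle\geq a\,v(y)+r'\widehat S(v)\quad\text{for every divisorial }v.
\end{equation}

\subsection{Translation algebras}

\begin{definition}
A \emph{translation algebra} is a nonzero finite dimensional space $\fa$ of commuting locally nilpotent $\bK$-derivations of $Q$ which preserve every $Q_m$, such that the induced action of the vector group $\exp\fa$ on $Y$ preserves $\Delta$.
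\end{definition}

Let $F:=\bK(Y)^\fa$, which is the fraction field of $Q^\fa$. The \emph{rank} of $\fa$ is $l:=n-\operatorname{trdeg}_\bK F$. We recall the usual description of such an action. Invert the nonzero invariants in $Q$. The resulting $F$-algebra has no nontrivial invariant ideal, and the vector group of the $F$-span of $\fa$ acts on its spectrum with a dense orbit, by Rosenlicht's theorem. So the spectrum is a torsor under this group, and the torsor is trivial. Therefore
$$Q\subset F[y_1,\dots,y_l]\subset\bK(Y),\qquad F\cdot\fa=\bigoplus_iF\frac{\partial}{\partial y_i}.$$
The group $\exp\fa$ preserves $\Div\Omega$ and has no nontrivial characters, so it fixes $\Omega$. Hence
\begin{equation}\label{eq: Omega}
\Omega=h(\omega\wedge dy_1\wedge\dots\wedge dy_l)^{\otimes M}
\end{equation}
with $h\in F$ and $\omega$ a top form on $F$.

Write $\deg$ for the total degree in $y_1,\dots,y_l$. Then $-\deg$ is the valuation given by the hyperplane at infinity of $\bP^l_F$. We call
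$$\sigma:=-\widehat S(-\deg)$$
the \emph{mean degree} of $\fa$.

Suppose $l<n$. A smooth projective model $Z$ of $F$ is \emph{good} if no prime divisor of $Y$ is mapped by $\psi:Y\dashrightarrow Z$ into a subset of codimension two. Good models exist. Indeed, on any model only finitely many divisors violate this condition, and it suffices to extract their restrictions to $F$. Let $\mW$ be the image of $\fa\otimes\mO_Z$ in the constant sheaf $F\cdot\fa$. It is torsion free of rank $l$.

\begin{definition}
We say that $\fa$ is \emph{steep} if $l<n$ and $\mu_{\min}(\mW)\geq2\lambda$ on some good model.
\end{definition}

\begin{lemma}\label{lem: steep}
A translation algebra of dimension at least $\binom{n+3}3$ contains a steep one.
\end{lemma}

\begin{proof}
Put $N(l):=\sum_{i=1}^l\binom{n-i+3}2$, so that $N(n)=\binom{n+3}3-1$. We show by induction on the rank $l$ that $\dim\fa\geq N(l)$ is enough. If $l=n$, then $F=\bK$ and $\dim\fa=n<N(n)$. So $q:=n-l>0$, and we fix a good model $Z$.

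Suppose $\fa$ is not steep. Then $\mW$ has a semistable torsion free quotient $\mG$ of rank $l'>0$ and slope less than $2\lambda$. Let $\fb\neq0$ be the image of $\fa$ in $H^0(Z,\mG)$. We work on the open set where $\mG$ is locally free, whose complement has codimension at least two. Put $\mK_0=\fb\otimes\mO_Z$, and for $i\geq1$ let $\mK_i$ be the kernel of the map from $\mK_0$ to the $(i-1)$-jets of $\mG$. Then $\mK_i=0$ for $i\gg0$, and
$$\mK_i/\mK_{i+1}\subset\Sym^i\Omega_Z\otimes\mG.$$
Let $N_i$ be the rank of this subsheaf. The degrees of these subsheaves add up to zero. By Lemma \ref{lem: tangent},
$$0\leq\sum_iN_i\big(\mu(\mG)-i\lambda\big)<\lambda\sum_i(2-i)N_i.$$
Thus $\sum_{i\geq3}N_i<2N_0+N_1$, and
$$\dim\fb<3N_0+2N_1+N_2\leq l'\Big(3+2q+\binom{q+1}2\Big)=l'\binom{q+3}2.$$
The right side is at most $N(l)-N(l-l')$. So the kernel of $\fa\to\fb$ has dimension greater than $N(l-l')$. It is therefore nonzero, and its rank is at most $l-l'$. The induction hypothesis applies to it.
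\end{proof}

\begin{lemma}\label{lem: mean degree}
If $\fa$ is steep of rank $l$, then $r'\sigma\leq l/2$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{subsec: slopes} for $\psi:Y\dashrightarrow Z$. The generic fiber of $\mE_m$ consists of functions which are regular on $\operatorname{Spec}F[y_1,\dots,y_l]$, hence of polynomials. The sheaf $\mE_m$ can be computed on the normalized graph of $\psi$, where $\exp\fa$ acts over $Z$. So $\fa$ acts $\mO_Z$-linearly on $\mE_m$. As $\mE_m$ is torsion free, we obtain a map $\mW\otimes\mE_m\to\mE_m$.

Let $\mE_m^0\subset\mE_m$ be the rank one subsheaf of polynomials of degree zero. Since $Z$ is good, the natural map from $\psi^*(\mE_m^0)^{**}$ to $\mO_Y(mL)$ is defined in codimension one on $Y$. Hence $\deg\mE^0_m\leq m$.

Let $i$ be the largest degree of an element in the generic fiber of $\mH^t\mE_m\neq0$. Differentiating $i$ times gives a nonzero map $\mW^{\otimes i}\otimes\mH^t\mE_m\to\mE_m^0$. Therefore $2\lambda i+t\leq m$. So every $\varphi\in Q_m$ of $\mH$-weight $t$ satisfies $2\lambda\deg\varphi\leq m-t$. We average over a basis adapted to both $\mH$ and $\deg$. By Theorem \ref{thm: XZ}(1),
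$$2\lambda\sigma\leq1-S(\mH)\leq l/n.\qedhere$$
\end{proof}

\subsection{Translation algebras along which the boundary is linear}

\begin{lemma}\label{lem: rank one}
Suppose $\fa$ is steep and $\xi\xi'(y)=0$ for all $\xi,\xi'\in\fa$. Then $\fa$ has rank one, we may take $y_1=y$, and
$$1-a\leq r'\sigma\leq\tfrac12.$$
\end{lemma}

\begin{proof}
The assumption means that $\deg y\leq1$. By \eqref{eq: Omega} we have $\langle-\deg,\Omega\rangle=-l$. So \eqref{eq: kss} and Lemma \ref{lem: mean degree} give
$$l\leq a\deg y+r'\sigma\leq a\deg y+l/2.$$
Since $a<1$, this forces $l=1$ and $\deg y=1$.
\end{proof}

\begin{proposition}\label{prop: split}
Let $j\geq1$ be an integer with $d\geq2j+2$. Suppose there is a translation algebra $\fa$ of dimension at least $\binom{n+3}3$ such that $\xi(y)\in Q_j$ and $\xi\xi'(y)=0$ for all $\xi,\xi'\in\fa$. Then $Q$ has a derivation $\partial$ with $\partial y=1$ and $\partial Q_m\subset Q_{m-d}$ for all $m$. Moreover,
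$$1-a\leq\frac{r'}{(n+1)d}.$$
\end{proposition}

\begin{proof}
By Lemmas \ref{lem: steep} and \ref{lem: rank one}, we may replace $\fa$ by a steep subalgebra of rank one, so that $Q\subset F[y]$. Put $\partial:=\partial/\partial y$. A nonzero $\xi\in\fa$ equals $g\partial$, where $g=\xi(y)\in F\cap Q_j$. Put $G:=\Div(g)+jL\geq0$. There are three steps.

\smallskip
\textit{Step 1}. Suppose $g'\in F^*$ and $g'\partial$ maps $Q_m$ to $Q_{m-e}$ for all $m$, where $e>0$. We claim that
\begin{equation}\label{eq: sigma}
\sigma\leq\frac1{(n+1)e}.
\end{equation}
The kernel of $(g'\partial)^i:Q_m\to Q_{m-ie}$ consists of the elements of degree less than $i$. So the sum of the degrees in an adapted basis of $Q_m$ is at most
$$\sum_{i\geq1}\dim Q_{m-ie}=\Big(\frac1{(n+1)e}+o(1)\Big)m\dim Q_m.$$
This proves the claim.

\smallskip
\textit{Step 2}. Let $\Gamma$ be a prime divisor on $Y$, with multiplicity $c$ in $L$. Define the integer $\rho=\rho(\Gamma):=\ell_{\ord_\Gamma}(\partial)+dc$. Then
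\begin{equation}\label{eq: pole}
\ord_\Gamma(\partial\varphi)\geq-(m-d)c-\rho\quad\text{for }\varphi\in Q_m.
\end{equation}
We claim that if $\rho>0$, then $\rho=1$ and $S_L(\Gamma)\leq\sigma$.

For $\varphi\in F[y]$, put
$$v(\varphi):=\min_{i\geq0}\big(\ord_\Gamma(\partial^i\varphi)-idc\big).$$
This defines a divisorial valuation. Indeed, take the Gauss extension of $\ord_\Gamma$ to $\bK(Y)(T)$ in which $T$ has value $-dc$. By Taylor's formula, $v$ is its restriction along the $F$-embedding $y\mapsto y+T$.

We estimate the three terms of \eqref{eq: kss}. The valuations $v$ and $\ord_\Gamma$ agree on $F$. The definition gives $v(\partial\varphi)\geq v(\varphi)+dc$, so $\ell_v(\partial)\leq\ell_{\ord_\Gamma}(\partial)-\rho$. By Lemma \ref{lem: form},
$$\langle v,\Omega\rangle\leq\langle\ord_\Gamma,\Omega\rangle-\rho\leq1-r_0c-\rho.$$
Next, $v(y)=-dc$ because $y\in Q_d$. Finally $v(\varphi)\geq\ord_\Gamma\varphi-\rho\deg\varphi$. Using bases adapted to both $\ord_\Gamma$ and $\deg$, we get
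$$\widehat S(v)\geq S_L(\Gamma)-c-\rho\sigma.$$
We substitute these into \eqref{eq: kss}. As $r_0=ad+r'$, the terms containing $c$ cancel, and we are left with
$$r'S_L(\Gamma)\leq1-\rho(1-r'\sigma).$$
The left side is positive and $r'\sigma\leq\frac12$. Hence $\rho=1$, and then $S_L(\Gamma)\leq\sigma$.

\smallskip
\textit{Step 3}. If $\Gamma$ is not a component of $L+G$, then $g$ is a unit along $\Gamma$, and $\partial=g^{-1}\xi$ preserves the local ring of $\Gamma$. If $\Gamma$ is a component of $L+G$, then \eqref{eq: pole} and Step 2 give, for $\varphi\in Q_m$,
\begin{align*}
\ord_\Gamma(g\partial\varphi)&\geq-(m-d+j+1)c+(c+\operatorname{mult}_\Gamma G-1)\\
&\geq-(m-d+j+1)c.
\end{align*}
So $g\partial$ maps $Q_m$ to $Q_{m-(d-j-1)}$. Since $d-j-1>j$, Step 1 shows that
$$\sigma<\frac1{(n+1)j}.$$
On the other hand, a component $\Gamma$ of $L+G$ is a component of $jL$ or of $G$. Both are effective Weil divisors linearly equivalent to $jL$. Hence $\operatorname{vol}(L-t\Gamma)\geq(1-jt)^n(L^n)$ for $0\leq t\leq1/j$, and
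$$S_L(\Gamma)\geq\int_0^{1/j}(1-jt)^n\,dt=\frac1{(n+1)j}>\sigma.$$
By Step 2, $\rho(\Gamma)\leq0$ for each such $\Gamma$. Now \eqref{eq: pole} gives $\partial Q_m\subset Q_{m-d}$. The last assertion follows from \eqref{eq: sigma} with $e=d$ and Lemma \ref{lem: rank one}.
\end{proof}

\section{Degenerations of the generic pair}\label{sec: generic}

Let $(X,H)$ be a polarized Fano variety over $\bC$, and fix $d_1,\dots,d_k$. Choose a basis $\{e_{jI}\}_I$ of each $H^0(X,d_jH)$. Let $c_{jI}$ be independent variables, and let $\bK$ be an algebraic closure of $\bC(c_{jI})$. Put
$$f_j:=\sum_Ic_{jI}e_{jI},\qquad D_j:=\Div(f_j)\subset X_\bK.$$
We call $(X_\bK,\sum_jD_j)$ the \emph{generic pair}. By Bertini's theorem, the $D_j$ are distinct prime divisors, and $(X_\bK,\sum_ja_jD_j)$ is klt (resp. lc) when all $a_j$ lie in $[0,1)$ (resp. $[0,1]$).

We write $R$ for the section ring of $(X_\bK,H)$ and $S$ for $S_H$. The beta invariant of $(X_\bK,\sum_ja_jD_j)$ is
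\begin{equation}\label{eq: linear}
\beta_{\vec a}(w)=\beta_{\vec0}(w)-\sum_ja_j\big(w(f_j)-d_jS(w)\big).
\end{equation}
Fix a base point free subspace $V\subset H^0(X,H)$ of dimension $n+1$, defined over $\bC$. Then $R$ is finite over the polynomial ring $\bigoplus_m\Sym^mV_\bK$.

\begin{lemma}\label{lem: average}
Let $w$ be a divisorial valuation over $X_\bK$. The average of $w$ over an adapted basis of $\Sym^jV_\bK$ is at most $jS(w)$.
\end{lemma}

\begin{proof}
Call this average $b$. Fix a monomial order. Choose an adapted basis $\{p_\alpha\}_{|\alpha|=j}$ in which $p_\alpha$ has leading monomial $x^\alpha$.

Pick a monomial $x^\gamma$ of degree $jN$ uniformly at random. List its variables in a uniformly random order, and cut the list into $N$ blocks $x^{\alpha_1},\dots,x^{\alpha_N}$ of length $j$. The probability of a given list is
$$\frac{n!\,\gamma!}{(jN+n)!}=\int x^\gamma,$$
where we integrate against the uniform probability measure on the standard $n$-simplex. Summing over the entries outside one block, we see that each $\alpha_i$ is uniformly distributed. So the expected value of $w(p_{\alpha_1}\cdots p_{\alpha_N})$ is $Nb$. For each $\gamma$, keep one such product of largest value. These products have distinct leading monomials. They form a basis of $\Sym^{jN}V_\bK$ with average value at least $Nb$.

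Now choose $(H^n)$ homogeneous elements of $R$, all of one degree, which are linearly independent over $\Sym V_\bK$. Multiply the above basis by them. This gives linearly independent sections in one graded piece of $R$, and they span a fraction of it tending to $1$ as $N\to\infty$. Since $w\geq0$ on all sections, $S(w)\geq b/j$.
\end{proof}

\begin{proposition}\label{prop: key}
Assume $n\geq21$. Suppose $(X_\bK,\sum_ja_jD_j)$ is a K-semistable log Fano pair, and $w$ is a nontrivial divisorial valuation with $\beta_{\vec a}(w)=0$. Let $i$ be an index such that $d_i\geq22$ and $w(f_i)\geq d_iS(w)$. Then
\begin{enumerate}
\item $\beta_{\vec a}(D_i)=0$;
\item $\gr_wR$ has a $\bK$-derivation of degree $-d_i$ which sends $\ini(f_i)$ to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $w=\ord_E$. Write $f=f_i$, $d=d_i$ and $s=w(f)>0$. As $V$ is base point free, some $x_0\in V$, defined over $\bC$, has $w(x_0)=0$. We view $R_m$ inside $\bK(X)$ by dividing by $x_0^m$. Thus $R_m\subset R_{m+1}$.

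By Theorem \ref{thm: facts}(2), $w$ degenerates the pair to a K-semistable pair $(Y,\Delta+a_iB)$. Here $B$ is the limit of $D_i$, and $\Delta$ is the limit of the rest of the boundary. By Lemma \ref{lem: degeneration} we are in the setting of Section \ref{sec: fields}, with $Q_m=\gr_wR_m$ and $y=\ini(f)$. The ring $Q$ is graded by $w$ with nonnegative weights, and $y$ has weight $s$. We verify the hypothesis of Proposition \ref{prop: split} with $j=9$.

\smallskip
\textit{Step 1}. We construct vector fields on $Y$. The derivations $\partial/\partial c_{iI}$ extend uniquely to $\bK$. Extend them to $\bK(X)$ by letting them kill $\bC(X)$. They commute and preserve each $R_m$. For $g=\sum_Ig_Ie_{iI}\in R_d$, put
$$\partial_g:=\sum_Ig_I\frac{\partial}{\partial c_{iI}}.$$
Then $\partial_gf=g$, and $\partial_gf_j=0$ for $j\neq i$. Let
$$U:=\Sym^9V_\bK\subset R_9\subset R_d.$$
Since $U$ is defined over $\bC$, the set $\{\partial_g\}_{g\in U}$ is closed under commutators.

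For $\ell\in\bR$, let $U_{\leq\ell}$ be the $\bK$-subspace of those $g\in U$ with $\ell_w(\partial_g)\leq\ell$. If $\ell$ is a positive integer and $g\in U_{\leq\ell}$, then $\partial_g$ induces a derivation of $Q$ of weight $-\ell$. This derivation vanishes exactly when $g\in U_{\leq\ell-1}$. It is $\bK$-linear, because $\partial_g\bK\subset\bK$ has weight $0$. Hence
$$\fn:=\bigoplus_{\ell>s/2}U_{\leq\ell}/U_{\leq\ell-1}$$
is a finite dimensional Lie algebra of $\bK$-derivations of $Q$.

All weights of $\fn$ are negative. So $\fn$ is nilpotent and its elements are locally nilpotent. They preserve each $Q_m$. They kill $\ini(f_j)$ for $j\neq i$, so their flows preserve $\Delta$. For $\xi\in\fn$ we have $\xi(y)\in Q_9$, since $\partial_gf=g\in R_9$. For homogeneous $\xi,\xi'\in\fn$, the element $\xi\xi'(y)$ has negative weight, so it is zero.

\smallskip
\textit{Step 2}. We find a large abelian subalgebra. If $g\in U_{\leq s/2}$, then $w(g)=w(\partial_gf)\geq s/2\geq11S(w)$. By Lemma \ref{lem: average}, the elements of $U$ with $w\geq11S(w)$ form a subspace of dimension at most $\frac9{11}\dim U$. Therefore
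$$\dim\fn\geq\frac2{11}\binom{n+9}9>\frac12\binom{n+3}3^2.$$
For $n=21$, the second inequality reads $2601300>2048288$. It persists for larger $n$, because passing from $n$ to $n+1$ multiplies the ratio of its two sides by $\frac{(n+1)(n+10)}{(n+4)^2}\geq1$.

Let $\fa$ be a maximal abelian ideal of $\fn$, of dimension $p$. As $\fn$ is nilpotent, $\fa$ is its own centralizer. So $\fn/\fa$ acts faithfully on $\fa$ by nilpotent operators, and Engel's theorem gives $\dim\fn\leq p(p+1)/2$. It follows that $p\geq\binom{n+3}3$.

\smallskip
Proposition \ref{prop: split} now applies to $\fa$. Its first assertion is (2). Its second assertion says that $\beta_{\vec a}(D_i)\leq0$, and K-semistability gives (1).
\end{proof}

\section{On the K-semistable domain of general boundaries}\label{sec: domain}

From now on $X$ is K-semistable and all $d_j\geq22$. The beta invariant of a general member of $|H|$ is $1-\frac r{n+1}$, so $r\leq n+1$. Hence $\vec0\in P^-$, and $P$ is the closure of the convex set $P^-$.

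\begin{theorem}\label{thm: generic}
For the generic pair, $(X_\bK,\sum_ja_jD_j)$ is K-stable at every nonzero rational $\vec a\in P^-$. It is K-semistable at every rational $\vec a\in P$ with $r(\vec a)>0$.
\end{theorem}

\begin{proof}
The second statement follows from the first, since \eqref{eq: linear} is continuous in $\vec a$.

Suppose first that $d_j>r$ whenever $a_j\neq0$. Put $\tau:=\sum_ja_jd_j/r\in(0,1)$. The pair $(X_\bK,\Theta)$ with $\Theta=\sum_j\frac{a_j}\tau D_j$ is klt and log Calabi--Yau. So for every $E$,
$$\beta_{\vec a}(E)=(1-\tau)\beta_{\vec0}(E)+\tau A_{X_\bK,\Theta}(E)>0.$$
This settles the case $n\leq20$, where $r\leq21$.

Assume $n\geq21$. We may add one more generic divisor and give it coefficient zero in $\vec a$. By Theorem \ref{thm: facts}(4), enlarging $\bK$ in this way does not affect the statement. So we may assume $d_k>r$. By the previous paragraph, the pair is K-stable at $\vec b:=(0,\dots,0,\epsilon)\in P^-$ for small rational $\epsilon>0$.

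Suppose the pair is not K-stable at $\vec a$. We claim that the segment from $\vec b$ to $\vec a$ contains a rational point $\vec c$ where the pair is K-semistable but not K-stable. Let $\vec c$ be the last point of the segment in the K-semistable domain. It is rational by Theorem \ref{thm: zhou}, and the pair is K-semistable there by \eqref{eq: linear}. If $\vec c=\vec a$, we are done. Otherwise, suppose the pair were K-stable at $\vec c$. Then $\beta_{\vec c}\geq\eta S$ for some $\eta>0$. Since $0\leq w(f_j)\leq(n+1)d_jS(w)$, the pair would be K-semistable at all nearby rational points of the segment. This contradicts the choice of $\vec c$, and proves the claim.

By Theorem \ref{thm: facts}(1), some $w=\ord_E$ has $\beta_{\vec c}(w)=0$. We have $\beta_{\vec0}(w)\geq0$ and $\vec c\neq\vec0$. So \eqref{eq: linear} gives an index $i$ with $w(f_i)\geq d_iS(w)$. Proposition \ref{prop: key} yields $\beta_{\vec c}(D_i)=0$, which is impossible because $\vec c\in P^-$.
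\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
For each $i$, choose a nonzero rational point $\vec b_i\in P^-$ on the $i$-th coordinate axis. By Theorem \ref{thm: generic}, openness and Bertini's theorem, general $D_j$ over $\bC$ satisfy the following finitely many conditions. The pair is K-stable at every $\vec b_i$, K-semistable at every vertex of $P$ with $r(\vec a)>0$, and lc at the other vertices.

For each $E$, the affine function $\vec a\mapsto\beta_{\vec a}(E)$ is then nonnegative at the vertices, hence on $P$. Together with \eqref{eq: beta D}, this proves (1). If $\vec a\in P^-$ and $a_i>0$, then $\vec a=t\vec b_i+(1-t)\vec a'$ for some small $t>0$ and some $\vec a'\in P$. So $\beta_{\vec a}(E)>0$ for every $E$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cover}]
Put $a=1-\frac1b$. Then $0<r(a)<n+1\leq(n+1)d(1-a)$. So $(X,aD)$ is K-stable for general $D$ by Theorem \ref{thm: main1}. The cyclic cover is crepant to this pair, and K-polystability is preserved by crepant finite Galois covers \cite{LZ22}.
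\end{proof}

\section{A Bertini theorem for K-stability}\label{sec: bertini}

Take $k=1$ and $22\leq d<r$. In particular $n\geq22$. Let $D=\Div(f)$ be the generic divisor, and put
$$a:=1-\frac{r-d}{nd},\qquad\text{so that}\qquad r(a)=\frac{(n+1)(r-d)}n.$$
Then $P=[0,a]$, and $(X_\bK,aD)$ is K-semistable by Theorem \ref{thm: generic}. Moreover $(D,H|_D)$ is a polarized Fano variety of index $r-d$. Its section ring is $\overline R=R/fR$, since $H^1(X,mH)=0$ for all $m$.

To prove that $D$ is K-stable, we extend a valuation from $D$ to $X_\bK$, giving $f$ as small a value as possible. Proposition \ref{prop: key}(2) then allows us to make the value smaller.

\begin{theorem}\label{thm: divisor}
The generic divisor $D$ is K-stable.
\end{theorem}

\begin{proof}
Suppose not. Let $u=\ord_E$ compute $\delta(D)\leq1$, so that
$$\beta_D(u)=A_D(u)-(r-d)S_{H|_D}(u)\leq0.$$
By Theorem \ref{thm: facts}(2) and Lemma \ref{lem: degeneration}, $G:=\gr_u\overline R$ is a finitely generated domain, graded by degree and by weight. Choose homogeneous $\bar z_0,\dots,\bar z_p\in\overline R$ whose initial forms generate $G$, with $\bar z_0$ of degree one and $u(\bar z_0)=0$. Put $u_i:=u(\bar z_i)$. Let $J$ be the kernel of $\bK[Z_0,\dots,Z_p]\to G$, and fix bihomogeneous generators $\rho_1,\dots,\rho_N$ of $J$.

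\smallskip
\textit{Step 1}. We extend $u$. Let $z=(z_i)$ be homogeneous lifts of the $\bar z_i$ to $R$. They define a surjection
$$\bK[Z_0,\dots,Z_p,\Phi]\to R,\qquad Z_i\mapsto z_i,\quad\Phi\mapsto f,$$
with kernel $I_z$. For real $s\geq0$, give $Z_i$ weight $u_i$ and $\Phi$ weight $s$. The weight of a polynomial is the least weight of its monomials. Let $w_{z,s}$ be the quotient filtration on $R$.

Call $(z,s)$ \emph{admissible} if every $\rho_\nu$ is the initial form of an element of $I_z$. In this case the associated graded ring of $w_{z,s}$ is a quotient of $G[\Phi]$. It has the same Hilbert function, so it equals $G[\Phi]$.

Each $\rho_\nu$ is the initial form of a relation among the $\bar z_i$. So every $z$ is admissible for $s\gg0$. Admissibility depends on $s$ only through the sets of monomials of the same degree as $\rho_\nu$ and of larger weight. These sets grow with $s$. They are constant on the intervals $(s',s'']$ cut out by finitely many rational numbers independent of $z$. Hence there are a rational $s_0\geq0$ and lifts $z$ such that:
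\begin{enumerate}
\item[(a)] $(z,s)$ is admissible for all $s>s_0$;
\item[(b)] if $s_0>0$, then $(z',s_0)$ is not admissible for any lifts $z'$.
\end{enumerate}

Write $w_s:=w_{z,s}$, and let $G_0$ be the associated graded ring of $w_{s_0}$. In each degree, taking initial forms for $s$ slightly larger than $s_0$ amounts to taking them for $s_0$ and then $\Phi$-adically. So the $\Phi$-adic graded ring of $G_0$ is $G[\Phi]$. In particular $G_0$ is a domain and $G_0/(\Phi)=G$.

Thus $w_s$ defines a valuation on $\bK(X)$ for every $s\geq s_0$, with $w_s(z_0)=0$ and $w_s(f)=s$. Choose $t_1,\dots,t_{n-1}$ among the functions $z_i/z_0^{\deg z_i}$ whose restrictions to $D$ have algebraically independent initial forms for $u$. Put $t_n:=f/z_0^d$. The initial forms of $t_1,\dots,t_n$ for $w_s$ are algebraically independent. So $w_s$ is divisorial for rational $s\geq s_0$. It is nontrivial, as some $u_i>0$.

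\smallskip
\textit{Step 2}. We show that $\beta_a(w_{s_0})=0$. Counting weights in $G[\Phi]$ gives
$$S(w_s)=\frac{nS_{H|_D}(u)+s/d}{n+1}\qquad(s\geq s_0).$$
Let $\Omega$ be an $M$-canonical form on $X_\bK$ with divisor $-Mr\Div(z_0)$. Write
$$(dt_1\wedge\dots\wedge dt_n)^{\otimes M}=h\Omega.$$
The function $h$ is regular where $z_0\neq0$, and $h|_D\neq0$. The residue of $\Omega/t_n^M$ along $D$ has divisor $-M(r-d)\Div(\bar z_0)$. The centers of $w_s$ and $u$ are not contained in $\Div(z_0)$. By Section \ref{subsec: forms},
$$A_{X_\bK}(w_s)=\sum_{i<n}u(t_i|_D)+s-\frac{w_s(h)}M,\qquad A_D(u)=\sum_{i<n}u(t_i|_D)-\frac{u(h|_D)}M.$$
The function $s\mapsto w_s(h)$ is continuous and piecewise linear, and it equals $u(h|_D)$ for $s\gg0$. So $\beta_a(w_s)$ is continuous in $s$, and for $s\gg0$,
$$\beta_a(w_s)=A_D(u)+(1-a)s-\frac{r-d}n\Big(nS_{H|_D}(u)+\frac sd\Big)=\beta_D(u)\leq0.$$
As $(X_\bK,aD)$ is K-semistable, this number is zero. By Theorem \ref{thm: facts}(2), the pair $(\operatorname{Proj}G[\Phi],a\Div\Phi)$ is a K-semistable log Fano pair.

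For every rational $s>s_0$, the valuation $w_s$ induces a test configuration with this same central fiber, which is therefore special. Theorem \ref{thm: facts}(3) gives $\beta_a(w_s)=0$. By continuity, $\beta_a(w_{s_0})=0$.

\smallskip
\textit{Step 3}. We derive a contradiction. Since $X$ is K-semistable and $a>0$, Step 2 and \eqref{eq: linear} give
$$s_0=w_{s_0}(f)\geq dS(w_{s_0})>0.$$
By Proposition \ref{prop: key}(2), $G_0$ has a derivation $\partial$ of degree $-d$ with $\partial\Phi=1$. Replacing $\partial$ by its component of weight $-s_0$, we may assume that it is bihomogeneous. It is locally nilpotent, since it lowers degrees. Hence $G_0=(\ker\partial)[\Phi]$, and $\ker\partial\to G_0/(\Phi)=G$ is a bigraded isomorphism.

So there are bihomogeneous $h_i\in G_0$ such that $\ini(z_i)-\Phi h_i$ lies in $\ker\partial$ and has the same degree and weight as $\ini(z_i)$. Choose homogeneous $\tilde h_i\in R$ with initial form $h_i$, taking $\tilde h_i=0$ if $h_i=0$. Put
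$$z_i':=z_i-f\tilde h_i.$$
These are again lifts of the $\bar z_i$. Their initial forms generate $G_0$ together with $\Phi$, so $w_{z',s_0}=w_{s_0}$. These initial forms lie in $\ker\partial\cong G$, so they satisfy the relations $\rho_\nu$. This says that $(z',s_0)$ is admissible, contradicting (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
By Theorem \ref{thm: divisor} and openness, a general $D_1\in|d_1H|$ is K-stable. It is a polarized Fano variety of index $r-d_1$, and the restriction maps $H^0(X,mH)\to H^0(D_1,mH)$ are surjective. By induction on $k$, some complete intersection of degrees $d_1,\dots,d_k$ in $X$ is a K-stable Fano variety. By openness, so is the general one.
\end{proof}

\begin{remark}
The number $22$ comes from the dimension count in Proposition \ref{prop: key}, and we have no reason to think it is optimal. Our method does not decide whether Theorems \ref{thm: main1} and \ref{thm: main2} hold for degrees $2\leq d_j\leq21$. It also uses the generality of the $D_j$ in an essential way, so it does not address the conjecture that every smooth Fano complete intersection in $\bP^n$ is K-polystable.
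\end{remark}

\end{document}
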